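# The Harnack inequality for anisotropic slow diffusion, by mass and reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Harnack inequality of Ciani, Mosconi and Vespri for $\partial_tu=\sum_i\partial_i(|\partial_iu|^{p_i-2}\partial_iu)$. A large value of $u$ forces a unit of mass nearby, and reflections in coordinate hyperplanes turn this mass into a pointwise lower bound at a later time. The proof needs no Barenblatt solution, clustering lemma or Krylov–Safonov argument. It removes the hypothesis $\bar p<N$ and gives computable constants. We also show that the upper bound on the exponents is sharp.

## 1. Introduction

Let $N\ge2$ and $p_1,\dots,p_N>2$. We consider

$$\partial_tu=\sum_{i=1}^N\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big).\tag{1}$$

A *solution* in $\Omega\times(a,b)$ is a local weak solution: $u\in L^\infty_{\rm loc}(a,b;L^2_{\rm loc}(\Omega))$, $\partial_iu\in L^{p_i}_{\rm loc}$, and (1) holds in distributions. Put

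$$\bar p=\Big(\frac1N\sum_i\frac1{p_i}\Big)^{-1},\qquad P=\max_ip_i,\qquad q=\bar p\Big(1+\frac1N\Big),$$

$$\mathcal K_\rho(M)=\prod_i\big\{|x_i|<M^{(p_i-\bar p)/p_i}\rho^{\bar p/p_i}/2\big\}.$$

**Theorem 1.** *Assume $P<q$. There are constants $C_1\ge1$ and $C_3\ge C_2\ge1$, depending only on $N$ and the $p_i$, with the following property. Every solution $u\ge0$ in $\Omega\times(-T,T)$ has a continuous representative. If $u(0,0)>0$ and $M=u(0,0)/C_1$, then*

$$\frac1{C_3}\sup_{\mathcal K_\rho(M)}u\big(\cdot,-M^{2-\bar p}(C_2\rho)^{\bar p}\big)\le u(0,0)\le C_3\inf_{\mathcal K_\rho(M)}u\big(\cdot,M^{2-\bar p}(C_2\rho)^{\bar p}\big)\tag{2}$$

*whenever $M^{2-\bar p}(C_3\rho)^{\bar p}<T$ and $\mathcal K_{C_3\rho}(M)\subseteq\Omega$.*

**Theorem 2.** *If $P\ge q$, there are no constants $C_1\ge1$, $C_3\ge C_2\ge1$ for which the second inequality in (2) holds in this sense for all continuous solutions $u\ge0$.*

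### Previous work

Intrinsic Harnack inequalities go back to DiBenedetto's work on the isotropic $p$-Laplacian; see [DB]. Theorem 1, with the extra hypothesis $\bar p<N$, is the main theorem of Ciani, Mosconi and Vespri [CMV]. To my knowledge theirs is the only proof so far. It has three parts.

1. A self-similar Barenblatt solution is constructed through a Fokker–Planck equation, weak continuity of its semigroup, and Schauder's theorem. An iteration then shows that it is positive near the origin.
2. A small box on which $u$ is positive is found. This uses a Krylov–Safonov lemma in quasi-metric spaces, two De Giorgi lemmas, and the local clustering lemma.
3. The solution is compared with Barenblatt solutions, once for each side of (2).

That proof also imports local boundedness, semicontinuity, an anisotropic embedding and the sharp growth of supports from [YL, DMV].

Consequences and reformulations of (2) appear in [CV, CG]. Byun and Kim [BK] found the sharp range for the *elliptic* Harnack inequality, using sliding paraboloids, a barrier and a covering argument. Ciani, Galeotti and Skrypnik [CGS] treat a different, homogeneous, anisotropic equation. They combine a sup bound with a weak Harnack inequality proved by clustering.

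### What is new

The main contribution is the proof of Theorem 1 in Sections 2–5. Parts 1 and 2 above are not needed. Both sides of (2), and the continuity of $u$, follow from one proposition that combines two lemmas:

- bounded mass gives a bounded solution (Lemma 4);
- unit mass gives a pointwise lower bound after a fixed time, however the mass is distributed (Lemma 5).

No result of [CMV], [DMV] or [YL] is used. We take from textbooks only Gagliardo's product inequality, Steklov averaging, and solvability of the Dirichlet problem in a box. The hypothesis $\bar p<N$ disappears. The constants are computable, whereas those of [CMV] depend on an abstractly chosen fixed point.

Theorem 2 answers in the negative the question of [CMV] whether (2) persists for $\bar p(1+1/N)\le P<\bar p(1+2/N)$. It is not needed for Theorem 1.

Passing from mass to a lower bound by Aleksandrov reflection is an idea of Aronson and Caffarelli [AC] for the porous medium equation. Coordinate reflections were used for anisotropic equations by Feo, Vázquez and Volzone [FVV]. Such reflections give no information about mass lying near the coordinate hyperplanes. The key observation here is that the condition $P<q$ makes this mass negligible at large times. The method of Lemma 4 is De Giorgi's, and the decay and support bounds reproved within Lemma 5 are known from [DMV].

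## 2. Tools

Write $K_r=(-r,r)^N$, $Q_r=K_r\times(-r,r)$, $u(t)=u(\cdot,t)$ and $\theta=\bar p/N$, so that $q=\bar p+\theta$. Suprema and infima are essential. Unless stated otherwise, constants depend only on $N$ and the $p_i$. We assume $P<q$ until Section 6.

### Scaling

Equation (1) is invariant under $u\mapsto\text{const}\pm u$ and under reflection in any hyperplane $\{x_i=a\}$. For $k,\tau>0$ it is also invariant under the *$(k,\tau)$-rescaling at $(x_0,t_0)$*,

$$u\mapsto k^{-1}u(x_0+Dx,\;t_0+\tau t),\qquad D=\operatorname{diag}\big((k^{p_i-2}\tau)^{1/p_i}\big).$$

Set

$$\alpha=\frac1{q-2},\qquad \alpha_i=\frac{1-\alpha(p_i-2)}{p_i}=\alpha\Big(\frac q{p_i}-1\Big).$$

Then $\sum_i\alpha_i=\alpha$. The $(\tau^{-\alpha},\tau)$-rescaling has $D=\operatorname{diag}(\tau^{\alpha_i})$, so it preserves the mass $\int u\,dx$. The hypothesis $P<q$ says that every $\alpha_i$ is positive.

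### An interpolation inequality

**Lemma 3.** *Let $s\in\{1,2\}$ and $0\le f\in W^{1,1}(K_r)$. Then*

$$\int_{K_r}f^{\bar p+s\theta}\le C\Big(\int_{K_r}f^s\Big)^{\theta}J,\qquad J=\sum_i\int_{K_r}\big(|\partial_if|^{p_i}+f^{p_i}\big).$$

*Here $C$ also depends on a positive lower bound for $r$.*

*Proof.* By truncation we may assume that $f$ is bounded. Put $\ell=\bar p+s\theta$, $I=\int f^\ell$ and $m_i=1+\ell(1-1/p_i)$. Since $\sum_i1/p_i=1/\theta$, we have $s+\sum_im_i=N\ell$. The fundamental theorem of calculus and Hölder's inequality give

$$f^{m_i}\le h_i:=C\int_{-r}^rf^{m_i-1}(f+|\partial_if|)\,dx_i,\qquad \|h_i\|_1\le CI^{1-1/p_i}J^{1/p_i},$$

where the norm is taken in the $N-1$ variables other than $x_i$. Gagliardo's inequality [B, Lemma 9.4] states that $\int\prod_ih_i^{1/(N-1)}\le\prod_i\|h_i\|_1^{1/(N-1)}$. Since $f^\ell\le(f^s\prod_ih_i)^{1/N}$, Hölder's inequality yields

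$$I^N\le\Big(\int f^s\Big)\prod_i\|h_i\|_1\le C\Big(\int f^s\Big)I^{N-1/\theta}J^{1/\theta}.\qquad\square$$

### Standard facts about solutions

A solution $u\ge0$ belongs to $L^q_{\rm loc}$. To see this, apply Lemma 3 with $s=1$ to $f=\min(u(t),n)$, absorb the terms $f^{p_i}$ by Young's inequality, integrate in $t$, and let $n\to\infty$.

Hence, for a smooth cutoff $\zeta$, both $\zeta u$ and $\partial_i(\zeta u)$ lie in $L^{p_i}$, while $\partial_t(\zeta u)=\sum_i(\partial_iF_i+G_i)$ with $F_i,G_i\in L^{p_i'}$. As usual, it follows that the spatial mollifications of $\zeta u$ are Cauchy in $C_tL^2_x$. We may therefore take $u$ continuous in time with values in $L^2_{\rm loc}$. The test functions below are justified by Steklov averaging, as in [DB, Ch. II].

**Energy.** Let $u\ge0$ be a solution near $\overline{Q_1}$. Let $w=(u-k)_+$ with $k\ge0$, and let $0<r<R\le1$. Test with $w\zeta^P$, where $\zeta$ is a cutoff between $Q_r$ and $Q_R$. Young's inequality gives

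$$\sup_{|t|<r}\int_{K_r}w^2+\sum_i\iint_{Q_r}|\partial_iw|^{p_i}\le\frac C{(R-r)^P}\iint_{Q_R}(w^2+w^P).\tag{3}$$

**Comparison.** Let $G$ be a bounded box. Let $u,v\in C([a,b];L^2(G))$ be solutions with $\partial_iu,\partial_iv\in L^{p_i}(G\times(a,b))$. If $v\le u$ at $t=a$, and on $\partial G\times(a,b)$ in the sense of traces, then $v(t)\le u(t)$ for all $t\in[a,b]$. Indeed, testing the difference of the equations with $(v-u)_+$ shows that $\int_G(v-u)_+^2$ is nonincreasing.

**Existence.** For $g\in L^2(G)$ there is a solution in this class with initial value $g$ and zero lateral values [L, Ch. 2, §1.7].

### Compactly supported solutions

Let $v$ be such a solution with zero lateral values, and suppose $0\le v\le k$ during a time interval of length $\tau$. Then during that interval

$$\text{the support of }v\text{ advances by at most }C(k^{p_i-2}\tau)^{1/p_i}\text{ in the directions }\pm e_i.\tag{4}$$

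To prove this, rescale so that $k=1$, the interval is $[0,1]$, and $v(0)=0$ for $x_i>0$. Let $\beta=(p_i-1)/(p_i-2)$. The travelling wave

$$W=(1+\beta^{p_i-1}t-x_i)_+^\beta$$

solves (1), because $|\partial_iW|^{p_i-2}\partial_iW=-\beta^{p_i-1}W$. Since $W\ge1$ on $\{x_i=0\}$, comparison gives $v\le W$ for $x_i>0$. This proves (4).

Now let $g\ge0$ be bounded with compact support. Solve the Dirichlet problem with datum $g$ in a large cube for $0\le t\le1$. By comparison, $0\le v\le\sup g$. By (4), $v$ vanishes near the lateral boundary, so we can extend it by zero. Repeat on $[1,2]$, $[2,3]$, and so on.

This gives a solution $v\ge0$ on $\mathbb R^N\times[0,\infty)$, compactly supported on bounded time intervals. We call it *the solution with datum $g$*. Testing with a cutoff equal to $1$ on its support shows that $\int v(t)=\int g$ for all $t$.

## 3. Bounded mass gives a bounded solution

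**Lemma 4.** *There is $H\ge1$ with the following property. If $u\ge0$ is a solution near $\overline{Q_1}$ and $\int_{K_1}u(t)\le1$ for all $|t|<1$, then $u\le H$ in $Q_{1/4}$.*

*Proof.* Let $\frac14\le r<R\le1$ and $w=(u-k)_+$ with $k\ge0$. Integrate Lemma 3 in time and use (3), together with the mass bound when $s=1$. We obtain

$$\iint_{Q_r}w^q\le CE,\qquad\iint_{Q_r}w^{q+\theta}\le CE^{1+\theta},\qquad E:=\frac1{(R-r)^P}\iint_{Q_R}(w^2+w^P).\tag{5}$$

*From $L^1$ to $L^q$.* Let $R_n=1-2^{-n-1}$ and $Z_n=1+\iint_{Q_{R_n}}u^q$. This sequence is bounded. Put $\gamma=(P-1)/(q-1)<1$. Since $\iint_{Q_1}u\le2$, interpolation between $L^1$ and $L^q$ gives $\iint_{Q_{R_n}}(u^2+u^P)\le4Z_n^\gamma$.

The first inequality in (5), with $k=0$, now gives $Z_n\le C2^{nP}Z_{n+1}^\gamma$. Iterating,

$$\iint_{Q_{1/2}}u^q\le Z_0\le\prod_{n\ge0}(C2^{nP})^{\gamma^n}=:C_0<\infty.$$

*From $L^q$ to $L^\infty$.* For $k\ge1$ put

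$$r_n=\tfrac14(1+2^{-n}),\qquad k_n=k(2-2^{-n}),\qquad Y_n=\iint_{Q_{r_n}\cap\{u>k_n\}}u^q.$$

Apply the second inequality in (5) with $w=(u-k_n)_+$, $r=r_{n+1}$ and $R=r_n$. Since $k_n\ge1$, we have $E\le C2^{nP}Y_n$. On $\{u>k_{n+1}\}$ we have $k\le u\le2^{n+2}w$, so $u^q\le k^{-\theta}(2^{n+2}w)^{q+\theta}$. Hence, for a constant $b>1$,

$$Y_{n+1}\le Ck^{-\theta}b^nY_n^{1+\theta},\qquad Y_0\le C_0.$$

Fix $k$ so large that $Ck^{-\theta}C_0^\theta\le b^{-1/\theta}$. By induction $Y_n\le C_0b^{-n/\theta}\to0$. Thus $u\le H:=2k$ in $Q_{1/4}$. $\square$

In particular, every solution $u\ge0$ is locally bounded. Indeed, $u\in L^\infty_tL^2_x$ locally and all $\alpha_i>0$, so at any point the $(\tau^{-\alpha},\tau)$-rescaling satisfies the hypothesis of Lemma 4 for small $\tau$.

## 4. Unit mass gives a lower bound

**Lemma 5.** *There are constants $A,T_0\ge1$ with the following property. Let $g\ge0$ be bounded and zero outside $K_1$, with $\int g=1$. Let $v$ be the solution with datum $g$. Then $v(t)$ is supported in*

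$$B_t=\prod_i\{|x_i|\le1+At^{\alpha_i}\}$$

*for all $t\ge0$, and $v(t)\ge\dfrac1{2|B_t|}$ in $K_1$ for all $t\ge T_0$.*

*Proof. Height and support.* The $(\tau^{-\alpha},\tau)$-rescaling of $v$ at any point $(x,t)$, with $\tau=t/2$, has mass $1$. Lemma 4 therefore gives

$$v(t)\le Ct^{-\alpha}.\tag{6}$$

Let $t_j=2^{-j}t$. By (4) and (6), the support advances by at most $Ct_j^{\alpha_i}$ in the directions $\pm e_i$ during $[t_j,2t_j]$. By (4) with $k=\sup g$, its advance during $[0,t_n]$ tends to $0$ as $n\to\infty$. Since $\alpha_i>0$, the total advance is at most $C\sum_{j\ge1}t_j^{\alpha_i}\le At^{\alpha_i}$.

*Reflection.* Let $F=\{x:|x_i|>3\text{ for every }i\}$. We claim that

$$\sup_Fv(t)\le\inf_{K_1}v(t).\tag{7}$$

Let $a>1$ and let $\sigma$ be the reflection in $\{x_i=a\}$. The solutions $v(x,t)$ and $v(\sigma x,t)$ agree on this hyperplane, and the first vanishes for $x_i>a$ at $t=0$. Comparison in a large box with one face on the hyperplane gives

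$$v(x,t)\le v(\sigma x,t)\qquad\text{for a.e. }x\text{ with }x_i>a.$$

The same holds for $a<-1$ on the side $x_i<a$.

Fix $t$ and $0<\varepsilon<1$, and let $v_\varepsilon(x)$ be the average of $v(t)$ over $x+K_\varepsilon$. Suppose $|x_i|>3$ and $|y_i|<1$, and take $a=(x_i+y_i)/2$. Then $|a|>1$, and $x+K_\varepsilon$ lies on the side of the hyperplane away from the origin. So replacing the coordinate $x_i$ by $y_i$ does not decrease $v_\varepsilon$, whatever the other coordinates are.

Doing this for $i=1,\dots,N$ gives $v_\varepsilon(x)\le v_\varepsilon(y)$ for all $x\in F$ and $y\in K_1$. Letting $\varepsilon\to0$ at Lebesgue points proves (7).

*Counting the mass.* The set $B_t\setminus F$ is covered by the $N$ slabs $B_t\cap\{|x_i|\le3\}$. For $t\ge1$ the $i$-th slab has volume at most $Ct^{\alpha-\alpha_i}$. By (6) and (7),

$$1=\int_{B_t}v(t)\le|B_t|\inf_{K_1}v(t)+C\sum_it^{-\alpha_i}.$$

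Choose $T_0$ so that the last term is at most $\frac12$ for $t\ge T_0$. $\square$

## 5. Proof of Theorem 1

Put $T_*=T_0+2$ and $c=1/(2|B_{T_*+2}|)<1$. Fix $L>T_*+1$ such that $B_{T_*+2}\subset K_{L-1}$.

**Proposition 6.** *If $u\ge0$ is a solution in $Q_L$ and $\sup_{Q_{1/4}}u>H$, then*

$$u\ge c\quad\text{in }K_1\times(T_*-1,T_*+1).$$

*Proof.* By Lemma 4 there is $t_0\in(-1,1)$ with $\int_{K_1}u(t_0)>1$. Choose a bounded $g$ with $0\le g\le u(t_0)\mathbf 1_{K_1}$ and $\int g=1$, and let $v$ be the solution with datum $g$.

By Lemma 5, $v$ vanishes near $\partial K_{L-1}$ up to time $T_*+2$. Comparison in $K_{L-1}$ gives $u(t)\ge v(t-t_0)$ for $t_0\le t\le T_*+1$. If $|t-T_*|<1$, then $T_0<t-t_0<T_*+2$, so $v(t-t_0)\ge c$ in $K_1$. $\square$

**Continuity.** Fix a point $(x_0,t_0)$. Let $\omega<\infty$ be the infimum of the essential oscillation of $u$ over its neighbourhoods. Suppose $\omega>0$ and put $k=\omega/(4H)$. Choose a box $U$ around $(x_0,t_0)$ with $\operatorname{osc}_Uu<\omega+ck$.

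The functions $u-\inf_Uu$ and $\sup_Uu-u$ are nonnegative solutions in $U$, and their sum is at least $4Hk$. For small $\tau$, their $(k,\tau)$-rescalings at $(x_0,t_0-\tau T_*)$ are defined on $Q_L$, and one of them has supremum greater than $H$ on $Q_{1/4}$.

By Proposition 6, one of the two functions is at least $ck$ near $(x_0,t_0)$. There the oscillation of $u$ is less than $\omega$, a contradiction. So $\omega=0$ at every point, and $u$ has a continuous representative.

**The inequalities (2).** Set

$$C_1=2H,\qquad C_2=T_*^{1/\bar p},\qquad k=2C_1/c.$$

Choose $C_3\ge\max(C_2,k)$ so large that $R:=C_3^{\bar p/P}/2\ge kL+T_*$.

Apply the $(M,M^{2-\bar p}\rho^{\bar p})$-rescaling at the origin. The box $\mathcal K_\rho(M)$ becomes $K_{1/2}$, and the two times in (2) become $\pm T_*$. By the hypotheses on $\Omega$ and $T$, the new function $u$ is a solution in $Q_R$. It satisfies $u(0,0)=C_1>H$.

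Proposition 6 gives $u(\cdot,T_*)\ge c\ge u(0,0)/C_3$ on $K_1$. This is the second inequality in (2).

For the first inequality, suppose that $u(y,-T_*)>kH$ for some $y\in K_{1/2}$. Consider the $(k,1)$-rescaling

$$\tilde u(x,t)=k^{-1}u(y+Dx,\;t-T_*).$$

The diagonal entries $k^{1-2/p_i}$ of $D$ lie in $[1,k]$. Hence $\tilde u$ is a solution in $Q_L$, and $-D^{-1}y\in K_1$. Since $\tilde u(0,0)>H$, Proposition 6 gives

$$C_1=u(0,0)=k\,\tilde u(-D^{-1}y,T_*)\ge kc=2C_1,$$

a contradiction. Therefore $\sup_{K_{1/2}}u(\cdot,-T_*)\le kH\le C_3u(0,0)$. This proves Theorem 1. $\blacksquare$

## 6. Sharpness: proof of Theorem 2

Assume $p_N=P\ge q$, so that $\alpha_N\le0$. Comparison, estimate (4), and the construction of compactly supported solutions did not use $P<q$. For $0<\delta<1$, let $v$ be the solution with datum

$$g(x)=(1-|x_N|/\delta)_+\prod_{i<N}(1-|x_i|)_+,\qquad\int g=\delta.$$

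Comparison with $v(x+h,t)+\operatorname{Lip}(g)|h|$ shows that $v$ is Lipschitz in $x$, uniformly in $t$. Since also $v\in C([0,\infty);L^2)$, it is continuous.

*Step 1: the support grows at most logarithmically in $x_N$.* We first check that (6) still holds. For compactly supported $f$ we have $f^{m_i}\le m_i\int f^{m_i-1}|\partial_if|\,dx_i$. So Lemma 3 holds on $\mathbb R^N$ without the terms $f^{p_i}$. For compactly supported solutions no spatial cutoff is needed, so (3) holds on the strips $\mathbb R^N\times(-r,r)$ with $P$ replaced by $2$.

Thus (5) holds on these strips with $P$ replaced by $2$. The rest of the proof of Lemma 4 applies unchanged, with $\gamma=1/(q-1)<1$. Rescaling gives (6).

By (4) and (6), the support advances by at most $C2^{j\alpha_N}\le C$ in the directions $\pm e_N$ during $[2^j,2^{j+1}]$, for each $j\ge0$. It also advances by at most $C$ during $[0,1]$. Hence

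$$v(x,t)>0\quad\Longrightarrow\quad|x_N|\le C\log(2+t).\tag{8}$$

*Step 2: for small $\delta$, the support leaves $\{|x_N|\le\delta\}$.* Suppose not. By (4), for $t\le1$ the support stays in a fixed box $G\subset\{|x_N|\le\delta\}$ of volume at most $C\delta$. Testing with $v$ gives $\int_0^1\!\int|\partial_Nv|^P\le\int g^2\le\delta$. Therefore

$$\delta=\int_0^1\!\!\int_Gv\le2\delta\int_0^1\!\!\int_G|\partial_Nv|\le2\delta\int_0^1\!\!\int_G\big(1+|\partial_Nv|^P\big)\le C\delta^2,$$

which is false for small $\delta$. Fix such a $\delta$. After a reflection, $v$ is positive at some point with $x_N>\delta$.

*Step 3: a Harnack chain.* Extended by zero to $t<0$, the function $v$ is a continuous solution in $\{x_N>\delta\}\times\mathbb R$. Suppose the second inequality in (2) holds for some constants.

Take a point $(x,t)$ with $v(x,t)>0$ and $d=x_N-\delta>0$. Put $M=v(x,t)/C_1$ and define $\rho$ by $M^{P-\bar p}(C_3\rho)^{\bar p}=(2d)^P$. Then:

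- the box $x+\mathcal K_{C_3\rho}(M)$ lies in $\{x_N>\delta\}$;
- the last half-side of $\mathcal K_\rho(M)$ is $C_3^{-\bar p/P}d$;
- the waiting time in (2) is at most $M^{2-P}(2d)^P$.

Let $\lambda=1+\frac12C_3^{-\bar p/P}$. By (2), after this waiting time there is a point at distance $\lambda d$ from $\{x_N=\delta\}$ where $v\ge v(x,t)/C_3$.

Start from the point of Step 2, with value $v_0$ and distance $d_0$, and iterate. We obtain points at distances $\lambda^nd_0$, with values at least $C_3^{-n}v_0$, at times $t_n$ satisfying

$$t_{n+1}-t_n\le(C_1C_3^n/v_0)^{P-2}(2\lambda^nd_0)^P.$$

Hence $\log(2+t_n)=O(n)$, and (8) gives $\lambda^nd_0=O(n)$. This is impossible because $\lambda>1$. $\blacksquare$
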